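\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathsf P}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nul}{Null}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title[Multiple transition layers on surfaces]{The least Morse index of multiple transition layers for the Allen-Cahn equation on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma$ be a two-sided embedded closed geodesic in a closed surface, whose first $k$ iterates $\gamma^j$ are non-degenerate, and which is separating if $k$ is odd. If $\gamma$ is elliptic, or if the Gauss curvature is positive along $\gamma$, we construct for all small $\e$ solutions of the Allen-Cahn equation with bounded Morse index whose transition layers converge to $\gamma$ with multiplicity $k$. When the curvature is positive along $\gamma$, we prove that the least Morse index of such solutions is exactly $\Ind(\gamma)+\Ind(\gamma^2)+\dots+\Ind(\gamma^k)$. We also show that the instability of $\gamma$ is not enough for existence.
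\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed surface and let $F(u):=\frac14(1-u^2)^2$. The critical points of the energy
\[
E(u):=\int_M\Big(\frac\e2|\nabla u|^2+\frac1\e F(u)\Big)\,\mathrm{dvol}_g
\]
are the solutions of the Allen-Cahn equation
\begin{equation}\label{AC}
\e^2\Delta_gu+u-u^3=0 .
\end{equation}
As $\e\to0$, their energy concentrates along curves, called transition layers. Each layer carries the energy $\sigma:=\frac{2\sqrt2}3$ per unit length, which is that of the profile $W(z):=\tanh(z/\sqrt2)$.

\medskip

Several layers may collapse onto the same limit. In dimension three, O. Chodosh and C. Mantoulidis \cite{CM} excluded this for generic metrics, under bounds on the energy and the Morse index. Y. Liu, F. Pacard and J. Wei \cite{LPW} showed that surfaces behave differently: a non-degenerate geodesic which carries a non-degenerate \emph{Bouncing Jacobi Field} is the limit, with multiplicity two, of solutions of bounded index. They expected their construction to extend to higher multiplicities. In this paper we obtain all multiplicities and, in positive curvature, we determine the least Morse index that each of them requires.

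\medskip

Let $\gamma$ be a two-sided closed geodesic of length $L$ and let $K$ be the Gauss curvature along it. We write
\[
\mathfrak J:=-(\partial_s^2+K),\qquad Q(\eta):=\int_0^L(|\eta'|^2-K|\eta|^2)\,ds .
\]
The iterate $\gamma^j$ is \emph{non-degenerate} if $\mathfrak J$ has no $jL$-periodic kernel, and $\Ind(\gamma^j)$ is the number of negative $jL$-periodic eigenvalues. The geodesic is \emph{elliptic} if its linearized Poincar\'e map has non-real eigenvalues. We set
\[
I_k(\gamma):=\sum_{j=1}^k\Ind(\gamma^j).
\]

A \emph{configuration} is a finite sum $\Gamma=\sum k_i\gamma_i$, where $k_i\ge1$ and the $\gamma_i$ are disjoint, embedded, two-sided closed geodesics, such that the union of those with $k_i$ odd is empty or bounds a domain. It is \emph{non-degenerate} if $\gamma_i^j$ is non-degenerate for all $j\le k_i$. This always holds for a bumpy metric, hence for a generic one \cite{Wh}. We put $I(\Gamma):=\sum I_{k_i}(\gamma_i)$.

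Solutions $u_\e$ \emph{converge to} $\Gamma$ if their energy measures converge to $\sigma\sum k_i\mathcal H^1|_{\gamma_i}$ and the sets $\{|u_\e|\le1/2\}$ converge to $\bigcup\gamma_i$ in the Hausdorff distance. Our main results are the following two theorems.

\begin{theorem}\label{A}
Let $\Gamma$ be a non-degenerate configuration. Assume that each $\gamma_i$ with $k_i\ge2$ either is elliptic or has $K>0$ along it. Then, for all small $\e$, there are solutions $u_\e$ of \eqref{AC} which converge to $\Gamma$ and satisfy
\[
\Ind(u_\e)\le I(\Gamma)\le\Ind(u_\e)+\Nul(u_\e).
\]
\end{theorem}

\begin{theorem}\label{B}
Let $\Gamma$ be a non-degenerate configuration with $K>0$ along each $\gamma_i$ such that $k_i\ge2$. Then \emph{every} sequence of solutions which converges to $\Gamma$ satisfies $\Ind(u_\e)\ge I(\Gamma)$ for small $\e$.
\end{theorem}

\begin{corollary}
For a bumpy metric of positive curvature on $S^2$, every simple closed geodesic $\gamma$ is a limit of solutions of bounded index with every multiplicity $k$. The least possible index is $I_k(\gamma)$, and it is attained for all small $\e$.
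\end{corollary}

The positions of the layers are described by the following object.

\begin{definition}
A \emph{Bouncing Jacobi System} with $k$ strands along $\gamma$ is a $C^1$ map $y:\R\to\R^k$ such that $y(\cdot+L)=\PP y$ for a permutation $\PP$ of the coordinates, the differences $y_i-y_l$ have only simple zeros and, away from these zeros,
\begin{equation}\label{BJS}
y_i''+Ky_i+\frac K2\sum_{l\ne i}\sgn(y_i-y_l)=0 .
\end{equation}
A \emph{crossing} is a triple $(z,i,l)$ with $z\in[0,L)$, $i<l$ and $y_i(z)=y_l(z)$, and $n(y)$ is the number of crossings. The index $\Ind(y)$ and the non-degeneracy of $y$ are those of the form
\[
\mathcal Q_y(\eta):=Q(\eta)-\sum_{(z,i,l)}K(z)\,\frac{(\eta_i-\eta_l)^2(z)}{|y_i'-y_l'|(z)}
\]
on the space $H_\PP$ of $H^1_{\rm loc}$ maps satisfying $\eta(\cdot+L)=\PP\eta$.
\end{definition}

\begin{theorem}\label{C}
Let $\Gamma$ be a configuration. Assume that each $\gamma_i$ carries a non-degenerate Bouncing Jacobi System $y^i$ with $k_i$ strands, no three of which meet at one point. Then, for all small $\e$, there are non-degenerate solutions of \eqref{AC} which converge to $\Gamma$ and have Morse index $\sum_i\big(n(y^i)+\Ind(y^i)\big)$.
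\end{theorem}

When $k=2$, the function $1+|y_2-y_1|$ is a Bouncing Jacobi Field, and the case $k_i\le2$ of Theorem~\ref{C} is the main theorem of \cite{LPW}. Theorem~\ref{A} needs no such hypothesis.

A strictly stable two-sided geodesic can only be a limit with multiplicity one \cite{GMN}. One could hope to replace the assumption of Theorem~\ref{A} by instability, but this is not possible.

\begin{theorem}\label{D}
There is a metric on $S^2$ with an unstable simple closed geodesic $\gamma$, all of whose iterates are non-degenerate, such that for no $k\ge2$ does a sequence of solutions of bounded index converge to $k\gamma$.
\end{theorem}

When $K$ changes sign, we do not determine the least index, nor do we decide which hyperbolic geodesics occur.

\medskip

Let us compare these results with earlier work. Single layers were constructed in \cite{PR}. Clusters governed by the Toda system appear in \cite{DKW,DKWY}. The latter paper gives any multiplicity when $K>0$, but with unbounded index. J. Marx-Kuo, L. Sarnataro and D. Stryker \cite{MSS} found open sets of metrics for which the $p$-width is attained only by $p$ copies of one geodesic. They also bounded the index of min-max geodesics, counted without multiplicity (see also \cite{MSS2}).

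The sum $I_k(\gamma)$ is familiar from embedded contact homology, and Proposition~\ref{count} is an analogue of the index inequality of M. Hutchings \cite{Hu}. The use of the Morse index to bound the number of bounces goes back to \cite{BG}. The derivation of a Toda system for arbitrary solutions, and the use of stability to separate their layers, are ideas of K. Wang and J. Wei \cite{WW}.

\medskip

Sections 2 and 3 study Bouncing Jacobi Systems. Section 4 relates them to the Jacobi-Toda system by means of action-angle coordinates. Section 5 finds a linking of dimension $I_k(\gamma)$ along an elliptic geodesic, by comparison with the Calogero system. Theorems~\ref{A} and~\ref{C} are proved in Section 6, Theorem~\ref{B} in Section 7 and Theorem~\ref{D} in Section 8.

\section{Bouncing Jacobi Systems}

If $\gamma$ and $\gamma^2$ are non-degenerate, Floquet theory \cite{MW} leaves two cases.

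\emph{Elliptic case.} Let $\varrho$ be the modulus of a complex Floquet solution, normalized so that the variable $\tau$ defined by $d\tau=\varrho^{-2}ds$ has period $2\pi$. There is $\theta>0$ such that, writing $\eta=\varrho\tilde\eta$ and using dots for $\partial_\tau$,
\begin{equation}\label{erm}
\eta''+K\eta=\varrho^{-3}(\ddot{\tilde\eta}+\theta^2\tilde\eta),\qquad Q(\eta)=\int_0^{2\pi}(|\dot{\tilde\eta}|^2-\theta^2|\tilde\eta|^2)\,d\tau .
\end{equation}
Thus $\gamma^j$ is non-degenerate if and only if $j\theta\notin\Z$, and $\Ind(\gamma^j)=2\lceil j\theta\rceil-1$.

\emph{Hyperbolic case.} A real Floquet solution has $m:=\Ind(\gamma)$ zeros per period, and $\Ind(\gamma^j)=jm$.

\medskip

We set $c_j:=j-\frac{k+1}2$ and $c:=(c_1,\dots,c_k)$. A $C^1$ solution of \eqref{BJS} on an interval is \emph{transversal} if the $y_i-y_l$ have only simple zeros.

\begin{lemma}\label{flow}
Let $y$ be transversal on $[s_-,s_+]$, with no crossing at $s_\pm$. Nearby Cauchy data at $s_-$ define unique transversal solutions, whose Cauchy data at $s_+$ depend on them in a $C^1$ way. The linearized equation is the Euler-Lagrange equation of $\mathcal Q_y$.
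\end{lemma}

\begin{proof}
Treat the crossing times as parameters, and replace each sign in \eqref{BJS} by the corresponding step function. The solution of this linear equation is $C^1$ with respect to $s$, the data and the parameters. By transversality, the implicit function theorem determines the parameters. A variation $\eta$ moves the crossing time of $y_i$ and $y_l$ by $-(\eta_i-\eta_l)/(y_i'-y_l')$, and this produces the last term of $\mathcal Q_y$.
\end{proof}

\begin{proposition}\label{hyp}
Let $\gamma$ be hyperbolic with $K>0$. For every $k\ge2$, there is a Bouncing Jacobi System $y$ whose strands all meet at $m$ times $z_1,\dots,z_m$ of a period, and at no other time. Moreover $Q$ is positive definite on $\{\eta\in H_\PP:\eta(z_1)=\dots=\eta(z_m)=0\}$.
\end{proposition}

\begin{proof}
We adapt the maximization used in \cite{LPW}. Note that $m\ge1$, because $Q(1)<0$. Let $\Theta(z)$ be the first conjugate point after $z$. Consider the sequences such that $z_a<z_{a+1}<\Theta(z_a)$ and $z_{a+m}=z_a+L$.

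Such sequences exist. Indeed, a zero of a Floquet solution with multiplier $\mu$ is a fixed point of $\Theta^m-L$ with derivative $\mu^{-2}\ne1$. So $\Theta^m(z_1)>z_1+L$ for some $z_1$, and we can take $z_{a+1}=z_a+t(\Theta(z_a)-z_a)$ for a suitable $t\in(0,1)$. No limit of such sequences has $z_a=z_{a+1}$, since this would give $\Theta^{m-1}(z)\ge z+L$ for some $z$, whereas $\Theta^{jm}(z)=z+jL+O(1)$.

Let $H(s,t)\le0$ be the minimum of $\int_s^t(\phi'^2-K\phi^2)$ among the functions equal to $1$ at both ends. Since $K>0$, we have $H(s,t)\to-\infty$ as $t$ approaches $\Theta(s)$. Hence $\sum_{a=1}^mH(z_a,z_{a+1})$ attains its maximum. Let $\Phi$ be the periodic function made of the minimizers.

The maximum principle gives $\Phi>1$ away from the $z_a$, with non-zero slopes at the $z_a$. Since $\partial_sH=\phi'(s)^2+K(s)$ and $\partial_tH=-\phi'(t)^2-K(t)$, the two slopes at $z_a$ are opposite. So $w:=\pm(\Phi-1)$, with a change of sign at each $z_a$, is $C^1$ and solves $w''+Kw+K\sgn w=0$. Then $y:=w\,c$ solves \eqref{BJS}. The last assertion follows from $z_{a+1}<\Theta(z_a)$.
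\end{proof}

\section{The index of Bouncing Jacobi Systems}

In this section $K>0$, the iterates $\gamma,\dots,\gamma^k$ are non-degenerate, and $y$ is a Bouncing Jacobi System with $k\ge2$ strands. The index of $Q$ on $H_\PP$ is the sum of the $\Ind(\gamma^v)$, where $v$ runs over the lengths of the cycles of $\PP$.

\begin{proposition}\label{count}
We have $n(y)+\Ind(Q|_{H_\PP})\ge I_k(\gamma)$.
\end{proposition}

By \eqref{BJS}, each difference $w=y_i-y_l$ satisfies $w(w''+Kw)<0$ where $w\neq0$. In the hyperbolic case, Sturm comparison shows that $w$ vanishes between any two zeros of a Floquet solution. Hence $n(y)\ge m\binom k2$. Since $\Ind(Q|_{H_\PP})=km$, the proposition follows in this case.

In the elliptic case, put $\zeta:=\dot{\tilde w}+\mathrm i\theta\tilde w$, which never vanishes. By \eqref{erm},
\begin{equation}\label{arg}
\partial_\tau\arg\zeta=\theta\,|\zeta|^{-2}(\dot{\tilde w}^2-\tilde w\ddot{\tilde w})\ge\theta .
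\end{equation}
So, if $w$ is $jL$-periodic, it has an even number of zeros in $[0,jL)$, and at least $2j\theta$ of them.

\begin{lemma}\label{cycle}
Let $n_v$ be the number of crossings among the strands of a cycle of length $v$. For all $t\in\R$,
\begin{equation}\label{step}
\sum_{i=1}^v\big(2\lceil t+i\theta\rceil-1\big)\le2\lceil vt\rceil+n_v+\Ind(\gamma^v).
\end{equation}
\end{lemma}

\begin{proof}
Let $p:=\lceil v\theta\rceil$, $\beta:=p-v\theta\in(0,1)$ and $b:=\gcd(v,p)$. Write $v=bq$ and $p=br$. The strands of the cycle are the translates $y_1(\cdot+iL)$ of one of them. If $w_i:=y_1(\cdot+iL)-y_1$ has $2p_i$ zeros in $[0,vL)$, then $p_i\ge p$ and $n_v=\sum_{i=1}^{v-1}p_i$. Thus $n_v\ge(v-1)p$. We claim that
\begin{equation}\label{gain}
n_v\ge(v-1)p+b-1\qquad\text{if }\beta<1/2 .
\end{equation}
Let $i$ be one of the $b-1$ multiples of $q$ in $[1,v-1]$, and suppose that $p_i=p$. For $w=w_i$, the function $\arg\zeta-p\tau/v$ is $2\pi v$-periodic with derivative at least $-\beta/v$. Its oscillation is therefore less than $\pi$. Since $pi/v\in\Z$, the numbers $\zeta(\tau+2\pi li)$, $0\le l<b$, lie in an open half-plane. But their sum telescopes to $0$. Hence $p_i\ge p+1$, which proves \eqref{gain}.

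Hermite's identity $\sum_{l=0}^{q-1}\lceil t-l/q\rceil=\lceil qt\rceil$ and the coprimality of $q$ and $r$ give
\[
\sum_{i=1}^q\big(2\lceil t+ir/q\rceil-1\big)=2\lceil qt\rceil+(q+1)r-1 .
\]
Split the left side $S$ of \eqref{step} into $b$ blocks of length $q$. Using $q\theta=r-\beta/b$ and $\theta<r/q$, we get
\[
S\le(v+1)p-b+2\sum_{l=0}^{b-1}\lceil qt-lq\beta/b\rceil\le(v+1)p-b+2\lceil vt\rceil+2\nu .
\]
Here $\nu$ is the number of $l\in[1,b-1]$ with $\lceil qt-lq\beta/b\rceil>\lceil qt-l/b\rceil$. The second inequality is again Hermite's identity, since these two integers differ by at most $1$.

If $\beta<1/2$, then \eqref{step} follows from $\nu\le b-1$ and \eqref{gain}. If $\beta\ge1/2$, the $l$ counted by $\nu$ satisfy $bf\le l<2bf$, where $f:=qt-\lceil qt\rceil+1$. The largest is less than twice the smallest, so $\nu\le b/2$. This gives \eqref{step} with $1$ added to the right side. Now $n_v$ transpositions produce a $v$-cycle, so $n_v\equiv v-1\pmod 2$. Both sides of \eqref{step} then have the parity of $v$, and the extra $1$ can be removed.
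\end{proof}

\begin{proof}[Proof of Proposition~\ref{count} in the elliptic case]
Add the cycles one at a time. Suppose that $u$ strands have been added and that the next cycle has length $v$. By \eqref{arg}, the number of crossings between the old and the new strands is even and at least $2uv\theta$. It is therefore at least $2\lceil uv\theta\rceil$. By Lemma~\ref{cycle} with $t=u\theta$, the new cycle increases $n+\Ind(Q)$ by at least $\sum_{j=u+1}^{u+v}\Ind(\gamma^j)$.
\end{proof}

\section{The Jacobi-Toda system and the Morse index of its solutions}

For $x\in\R^k$ and a large parameter $\alpha$, we set
\[
d_j:=x_{j+1}-x_j,\qquad V(x):=\sum_{j=1}^{k-1}e^{\alpha(1-d_j)},\qquad J(x):=\frac12Q(x)-\int_0^LV(x)\,ds .
\]
The Jacobi-Toda system is the case $h=0$ of
\begin{equation}\label{JT}
x''+Kx+\nabla V(x)=h,
\end{equation}
and its linearization is $\mathcal L:=\mathfrak J-D^2V(x)$. By \emph{approximate solutions} we mean a sequence of solutions of \eqref{JT} with $\alpha\to\infty$, $\|h\|_\infty\to0$ and $|x|+|x'|+V(x)$ bounded. By the energy identity, this bound holds on a bounded interval as soon as it holds at one point.

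For $y\in\R^k$, let $[y]$ be the increasing rearrangement of $y$, plus $c$. If $y$ solves \eqref{BJS}, then $[y]$ is a motion of $k$ rods of unit length with elastic collisions. We use the same rearrangement to identify variations of $y$ with variations of $[y]$.

\begin{lemma}\label{cross}
Let $y$ be as in Lemma~\ref{flow}, and let $x$ be approximate solutions whose Cauchy data at $s_-$ converge to those of $[y]$. Then $x\to[y]$ uniformly, and in $C^1$ away from the crossing times. Along a subsequence, there are symmetric matrices $B_z\ge0$, one for each crossing time $z$, such that the following holds for all $\kappa\in[-1,1]$.
\begin{enumerate}
\item[(i)] Solutions of $(\mathcal L+\kappa)\eta=0$ with converging data at $s_-$ converge, in $C^1$ away from the crossing times, to solutions of
\[
(\mathfrak J+\kappa)\eta=\sum_zK(z)B_z\eta(z)\,\delta_z .
\]
\item[(ii)] If $\delta$ is small and $\alpha$ is large, the Dirichlet problem for $\mathcal L+\kappa$ on $(z-\delta,z+\delta)$ is non-degenerate. Its index is the number of pairs of strands which cross at $z$.
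\end{enumerate}
If no three strands meet at $z$, then $B_z\eta\cdot\eta=\sum(\eta_i-\eta_l)^2/|y_i'-y_l'|(z)$, where the sum is over these pairs.
\end{lemma}

\begin{proof}
Away from the crossing times, $V$ and its derivatives are exponentially small. So it suffices to work on $[z-\delta,z+\delta]$ with $\delta$ small. Group the indices into maximal blocks within which the gaps of $[y](z)$ equal $1$. The terms of $V$ which join two blocks remain exponentially small on this interval, together with their derivatives, and do not affect the limits below. We therefore consider one block, renumbered $1,\dots,r$.

S. Ruijsenaars \cite{Ru} found explicit action-angle coordinates for the open Toda lattice, see \cite[(1.3)--(1.4)]{Fe}. After scaling the positions by $\alpha$, they are canonical coordinates $(q,\lambda)$, with distinct momenta $\lambda_i$, in which $\frac12|x'|^2+V=\frac12|\lambda|^2$, $x'=D_qx\,\lambda$ and
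\[
S_j:=\sum_{i>j}(x_i-c_i)=\frac1\alpha\log\sum_{|I|=r-j}e^{\alpha\sum_{i\in I}q_i}\prod_{i\in I,\ l\notin I}|\lambda_i-\lambda_l|^{-1},\qquad0\le j<r .
\]
This formula is symmetric in the pairs $(q_i,\lambda_i)$, which we number like the strands.

Let $\omega:=\sum_{i<l}e^{-\alpha|q_i-q_l|}$, and let $\lambda$ stay in a compact set of vectors with distinct entries. Then $D_qS_j$ and $\alpha^{-1}D_q^2S_j$ are the mean and the covariance of the indicator vector of a random set $I$. With probability $1-O(\omega)$, this set labels the $r-j$ largest $q_i$. Consequently $x=[q]+O(1/\alpha)$, the matrix $D_qx$ is the sorting permutation up to $O(\omega)$, and
\[
|D_\lambda x|+|D_\lambda^2x|\le C/\alpha,\qquad|D_qD_\lambda x|\le C\omega,\qquad0\le D_q^2S_j\le C\alpha\omega .
\]
In particular, near the data at $z\pm\delta$, the change of coordinates converges in $C^1$ to a permutation followed by the translation by $c$.

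The Hamiltonian of \eqref{JT} is $\frac12|\lambda|^2+\frac12K|x|^2-h\cdot x$, so that
\[
q'=\lambda+O(1/\alpha),\qquad\lambda'=-(D_qx)^T(Kx-h).
\]
Since $\lambda'$ is bounded, $\lambda$ stays close to $y'(z)$. Each $q_i-q_l$ is therefore monotone with speed bounded below, and $\int\alpha\omega\,ds\le C$. Any limit of $q$ is a transversal solution of \eqref{BJS}, hence $(q,\lambda)\to(y,y')$.

In these coordinates, the equation $(\mathcal L+\kappa)\eta=0$ is generated by the quadratic Hamiltonian
\[
\frac12|d\lambda|^2+\frac12(K-\kappa)|dx|^2+\frac12\sum_{j=1}^{r-1}(Kd_j+h_j-h_{j+1})\,D^2S_j ,
\]
where we have summed by parts and used that $S_0$ is linear. Leaving aside the terms in $D_q^2S_j$, its coefficients converge in $L^1$ to those of $\frac12|d\lambda|^2+\frac12(K-\kappa)|dq|^2$. The measures $\sum_jD_q^2S_j\,ds$ are non-negative and bounded, and they concentrate at $z$, where $d_j\to1$. We define $B_z\delta_z$ to be their limit along a subsequence. Gronwall's lemma bounds the variations of $q$ and $\lambda$, those of $q$ are equicontinuous, and (i) follows. If $r=2$, then $\int D_q^2S_1\,ds\to(dq_1-dq_2)^2/|y_1'-y_2'|(z)$, which gives the last assertion.

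The bound on $B_z$ depends only on the separation of the velocities. For small $\delta$, the limiting Dirichlet form on $(z-\delta,z+\delta)$ is therefore positive. By (i), the Dirichlet problem for $\mathcal L+\kappa$ is non-degenerate for large $\alpha$. The same argument applies uniformly along the following two deformations, which thus preserve the index.

First, multiply $K$, $h$, $\kappa$ and the terms joining the blocks by a parameter going from $1$ to $0$, keeping $(q,\lambda)(z)$ fixed. Then, in each block, move $(q,\lambda)(z)$ along a segment to the data of the Toda solution
\[
e^{\alpha(1-d_j)}=\frac{j(r-j)}{4\cosh^2t},\qquad t:=\frac{\alpha(s-z)}2,
\]
with the same centre of mass at $z$ and the same ordering of the $\lambda_i$. The quadratic form becomes a positive multiple of
\[
\int\Big(|\partial_t\eta|^2-\cosh^{-2}t\,\sum_jj(r-j)(\eta_{j+1}-\eta_j)^2\Big)dt .
\]
The matrix of $\sum j(r-j)(\eta_{j+1}-\eta_j)^2$ is triangular on polynomials in $j$, with eigenvalues $l(l+1)$, $0\le l<r$. The operator $-\partial_t^2-l(l+1)\cosh^{-2}t$ has exactly $l$ negative eigenvalues on $\R$. The index is therefore $\binom r2$ for large $\alpha$.
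\end{proof}

\begin{corollary}\label{index}
Let $y$ be a Bouncing Jacobi System and let $x$ be periodic approximate solutions converging to $[y]$ as above. Set $\mathcal Q_B(\eta):=Q(\eta)-\sum_zK(z)B_z\eta(z)\cdot\eta(z)$ on $H_\PP$. If $|\kappa|\le1$ and $\mathcal Q_B+\kappa$ is non-degenerate, then for large $\alpha$ in the subsequence $\mathcal L+\kappa$ is non-degenerate and
\[
\Ind(\mathcal L+\kappa)=n(y)+\Ind(\mathcal Q_B+\kappa).
\]
\end{corollary}

\begin{proof}
Cut the circle at the points $z\pm\delta$, and at enough other points for $\mathcal Q_B+\kappa$ to have positive Dirichlet forms on all the pieces. Each of the two quadratic forms is the direct sum of its Dirichlet forms and of a finite dimensional form on piecewise solutions, given by boundary terms. By (ii), the Dirichlet forms of $\mathcal L+\kappa$ contribute $n(y)$. By (i), the finite dimensional forms converge.
\end{proof}

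\begin{proposition}\label{exist}
Let $y$ be either a non-degenerate Bouncing Jacobi System in which no three strands meet, or the system of Proposition~\ref{hyp}. For all large $\alpha$, the Jacobi-Toda system has periodic solutions which converge to $[y]$. The operator $\mathcal L$ has index $n(y)+\Ind(y)$, and no eigenvalue in $[-\kappa,\kappa]$ for some fixed $\kappa>0$. In the second case, this index is $I_k(\gamma)$.
\end{proposition}

\begin{proof}
In the first case $\mathcal Q_B=\mathcal Q_y$. In the second case, $\mathcal Q_y$ and every $\mathcal Q_B$ are at most $Q$, which has index $km$. They coincide with $Q$ on a subspace of codimension $km$ where $Q$ is positive. So these forms, also after adding $\pm\kappa$ with $\kappa$ small, are non-degenerate of index $km$. Note that $m\binom k2+km=I_k(\gamma)$.

By Lemma~\ref{flow}, the time $L$ map of \eqref{BJS}, starting at a time without crossing and composed with $\PP^{-1}$, has a non-degenerate fixed point. By Lemma~\ref{cross}, on a small ball it is the uniform limit of the Poincar\'e maps of the Jacobi-Toda system, up to the translation by $c$. The Brouwer degree provides the periodic solutions. Corollary~\ref{index}, applied with $\pm\kappa$ along every subsequence, gives the rest.
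\end{proof}

\begin{proposition}\label{lower}
Assume that $K>0$ and that $\gamma,\dots,\gamma^k$ are non-degenerate. There is $\kappa_0>0$ such that all periodic approximate solutions satisfy $\Ind(\mathcal L+\kappa_0)\ge I_k(\gamma)$ for large $\alpha$.
\end{proposition}

\begin{proof}
Choose $\kappa_0<1/2$ so that no $jL$-periodic eigenvalue of $\mathfrak J$, $j\le k$, lies in $[-2\kappa_0,0]$. The case $k=1$ is clear. We may assume that the indices are bounded, and that $x$ converges uniformly to some $x_\infty$, whose gaps are at least $1$.

By the index bound, along a subsequence, every point outside a finite set $\Sigma$ has a neighbourhood on which $\mathcal L+\kappa_0\ge0$. Testing with a cutoff function times $c$ shows that $\alpha^2V$ is bounded in $L^1$ locally outside $\Sigma$. There $\nabla V\to0$ in $L^1_{\rm loc}$, so the convergence is $C^1$ and $\mathfrak Jx_\infty=0$.

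The gaps of $x_\infty$ are thus strictly concave outside $\Sigma$. They exceed $1$ there, and $d_j'(z^-)<0$ whenever $d_j(z)=1$. So $y:=x_\infty-c$ solves \eqref{BJS} between two consecutive points of $\Sigma$, and it extends past the second one as a transversal solution. By Lemma~\ref{cross}, we still have $x_\infty=[y]$ beyond that point. By induction, $x_\infty=[y]$ for a Bouncing Jacobi System $y$.

Pick $\kappa\in(\kappa_0,2\kappa_0)$ such that $\mathcal Q_B+\kappa$ is non-degenerate. Since $\mathcal Q_B\le Q$, Corollary~\ref{index} and Proposition~\ref{count} give
\[
\Ind(\mathcal L+\kappa_0)\ge n(y)+\Ind(\mathcal Q_B+\kappa)\ge n(y)+\Ind(Q|_{H_\PP})\ge I_k(\gamma).\qedhere
\]
\end{proof}

\section{A linking along an elliptic geodesic}

In this section $k\ge2$, the geodesic is elliptic, and $j\theta\notin\Z$ for $j\le k$. No sign is assumed for $K$. We write $H^1:=H^1(\gamma,\R^k)$ and use homology modulo $2$.

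Let $G$ be a smooth convex function which equals $e^t$ for $t\le\log\alpha$, is affine for $t\ge1+\log\alpha$, and satisfies $G''\le C\alpha$. Let $V^*:=\sum_jG(\alpha(1-d_j))$, and let $J^*$ be the functional $J$ with $V^*$ in place of $V$.

\begin{proposition}\label{link}
There are a closed set $S\subset H^1$, a homologically non-trivial cycle $\Sigma$ of dimension $I_k(\gamma)-1$ in $H^1\setminus S$, and a constant $C_1$, all independent of $\alpha$, with the following property. For large $\alpha$, we have $J^*\ge-C_1$ on $S$, and $J^*\le-C_1-3$ on a fixed neighbourhood of $\Sigma$.
\end{proposition}

Fix $\omega_-<\theta<\omega_+$ so that $j\omega\notin\Z$ for all $j\le k$ and $\omega\in[\omega_-,\omega_+]$. Let $\Omega\subset H^1$ be the open convex set of loops with $y_1<\dots<y_k$. In the variables of \eqref{erm}, we define on $\Omega$
\[
\mathcal F_\omega(y):=\int_0^{2\pi}\Big(\frac12|\dot{\tilde y}|^2-\frac{\omega^2}2|\tilde y|^2-V_C(\tilde y)\Big)d\tau,\qquad V_C(\tilde y):=\sum_{i<l}(\tilde y_i-\tilde y_l)^{-2}.
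\]
The integral of $V_C$ is infinite on $\partial\Omega$, so the superlevel sets of $\mathcal F_\omega$ are closed in $H^1$.

We use two classical facts about the Calogero system $\ddot{\tilde y}+\omega^2\tilde y+\nabla V_C=0$, see \cite{OP,Pe}. First, the matrix
\[
Z(\tilde y,p):=\diag(p+\mathrm i\omega\tilde y)+\Big(\frac{\mathrm i}{\tilde y_j-\tilde y_l}\Big)_{j\ne l},\qquad p=\dot{\tilde y},
\]
is at time $\tau$ unitarily conjugate to $e^{\mathrm i\omega\tau}$ times its initial value. Second, there is a unique ordered equilibrium, and its normal frequencies are $\omega,2\omega,\dots,k\omega$.

For $\mu\ge0$, we interpolate between $\mathcal F_{\omega_-}$ and $\mathcal F_{\omega_+}$ by
\[
\mathcal G_\mu(y):=\mathcal F_{\omega_-}(y)-\tfrac12(\omega_+^2-\omega_-^2)\,\psi_\mu\big(\|\tilde y\|_{L^2}^2\big),\qquad\psi_\mu(t):=\frac{\mu t}{\mu+t}.
\]
Then $\mathcal G_0=\mathcal F_{\omega_-}$, and $\mathcal G_\mu\to\mathcal F_{\omega_+}$ uniformly on bounded sets as $\mu\to\infty$. Also $|\partial_\mu\psi_\mu|\le1$. At each point, $\mathcal G_\mu'=\mathcal F_\omega'$ for some $\omega\in[\omega_-,\omega_+]$.

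\begin{lemma}\label{cal}
The critical values of all the $\mathcal G_\mu$ lie in a fixed interval $(-C_0,C_0)$. The functional $\mathcal G_0$ has a single critical point, which is non-degenerate of index $I_k(\gamma)$. Each $\mathcal G_\mu$ satisfies Cerami's condition: a sequence along which $\mathcal G_\mu$ is bounded and $(1+\|y\|_{H^1})\|\mathcal G_\mu'(y)\|\to0$ has a subsequence converging in $\Omega$.
\end{lemma}

\begin{proof}
Since $Z-Z^*=2\mathrm i\omega\diag\tilde y$, along a solution $\sum_i\tilde y_i^n$ is a trigonometric polynomial with frequencies $j\omega$, $|j|\le n$. If it is $2\pi$-periodic and $n\le k$, it is constant. So every critical point is the equilibrium for some $\omega\in[\omega_-,\omega_+]$. The Hessian of $\mathcal F_\omega$ there is non-degenerate, of index $\sum_j(2\lceil j\omega\rceil-1)=I_k(\gamma)$. This proves the first two assertions.

Along a Cerami sequence, $\mathcal G_\mu-\frac12\mathcal G_\mu'(y)y=-2\int V_C+O(\mu)$, so $\int V_C$ is bounded. We can write
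\[
\dot{\tilde y}=p+h,\qquad\dot p=-\omega^2\tilde y-\nabla V_C+h_0,
\]
where $h\to0$ in $L^2$ and $h_0\to0$ is a constant vector. Put $A:=1+\sup|Z(\tilde y,p)|$, so that $V_C\le CA^2$. Then
\[
\partial_\tau\tr Z^n=\mathrm in\omega\tr Z^n+O\big(A^{n-1}(|h_0|+|h|(1+V_C))\big).
\]
We have $\int|h|V_C\le\|h\|_{L^2}(\sup V_C\int V_C)^{1/2}=o(A)$. As $n\omega$ stays away from $\Z$, periodicity gives $\sup|\tr Z^n|=o(A^n)$ for $n\le k$.

A direct computation shows that $[Z,Z^*]$ is bounded. If $A\to\infty$, then at a maximum point of $|Z|$ the matrix $Z/A$ subconverges to a non-zero matrix which is both normal and nilpotent. This is impossible. So $y$ is bounded in $H^1$ and $V_C$ is bounded, and the equations give compactness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{link}]
Let $R>C_0$ be large. By Lemma~\ref{cal} and Morse theory \cite{Ch}, the set $\{\mathcal F_{\omega_-}<-R\}$ contains a cycle $\Sigma$ of dimension $I_k(\gamma)-1$ which bounds no chain below the critical level of $\mathcal F_{\omega_-}$.

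Let $m_\mu$ be the infimum of $\max_D\mathcal G_\mu$ over the chains $D\subset\Omega$ with boundary $\Sigma$. It is continuous in $\mu$, it is a critical value whenever $m_\mu>-R$, and $m_0>-C_0$. Hence $m_\mu>-C_0$ for all $\mu$. Letting $\mu\to\infty$, we see that every such $D$ meets $S_0:=\{\mathcal F_{\omega_+}\ge-C_0\}$. By excision, and since $\Omega$ and $H^1$ are contractible, $\Sigma$ is non-trivial in $H^1\setminus S_0$.

Set $S:=c+S_0$. The constants below do not depend on $R$. For $0\le t\le1$ we have $|Q(y\pm tc)-Q(y)|\le C(1+\|y\|_{L^2})$, and this error is absorbed by $(\omega_\pm^2-\theta^2)\|\tilde y\|_{L^2}^2$. Since $V^*\le k$ on $S$, it follows that $J^*\ge-C_1$ on $S$.

If $y\in\Sigma$ and $y-tc\in\Omega$, the gaps of $y-tc$ are smaller than those of $y$. Hence $\mathcal F_{\omega_+}(y-tc)\le\mathcal F_{\omega_-}(y)+C<-C_0$, provided $R$ is large. The homotopy $\Sigma-tc$ thus avoids $S_0$, and $\Sigma$ is non-trivial in $H^1\setminus S$.

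Finally, let $x$ be close to $y\in\Sigma$. If some gap of $y$ is at most $1/2$ at some point, then $\int V^*(x)\to\infty$ uniformly. Otherwise $V_C(\tilde y)\le C$, and $J^*(x)\le\frac12Q(x)\le-R+C$. It remains to fix $R$ large.
\end{proof}

\section{Local geometry about a closed geodesic and the existence of solutions}

From now on, $\alpha$ is defined by $\e^2\alpha^2e^\alpha=24$. A quantity is \emph{negligible} if it is $O(\e^\nu)$ for some $\nu>0$. This property survives multiplication by powers of $\alpha$. We write the proofs for one geodesic. For several geodesics, the spaces and the functionals $J$ and $\mathcal F_\omega$ are direct sums over the components, and only the term $R$ below couples them.

In Fermi coordinates, for $|t|\le2t_0$, the metric is $a^2ds^2+dt^2$ with $a=1-\frac12Kt^2+O(t^3)$. We put $z:=t/\e$. Let $u_0$ be a function with values $\pm1$, locally constant away from the geodesics, which changes sign exactly across those of odd multiplicity. Say that $u_0=-1$ for $t<0$. Let $\chi(t)$ be a cutoff function equal to $1$ for $|t|\le t_0$. Given $x:\gamma\to\R^k$, we define
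\[
f:=\frac{\alpha x}{\sqrt2},\qquad W_j:=(-1)^{j-1}W(z-f_j),\qquad U_x:=u_0+\chi\Big(\sum_jW_j-\frac{1+(-1)^k}2-u_0\Big).
\]
The errors due to $\chi$ are $O(e^{-1/(C\e)})$, and we omit them.

Let $X$ be the space of $\R^k$-valued trigonometric polynomials of degree at most $N:=\lfloor\alpha/\e\rfloor$, with the $H^1$ norm, and let $\Pi_N$ be the Fourier projection onto $X$. We set
\[
\mathcal D:=\{x\in X:\|x\|_{H^1}<\alpha,\ d_j>9/10\},\qquad\|v\|^2:=\frac1\e\int_M(\e^2|\nabla v|^2+v^2),
\]
\[
b_j(s):=\int\chi\,v\,\partial_zW_j\,dz,\qquad Y_x:=\{v\in H^1(M):\Pi_Nb=0\}.
\]

\begin{proposition}\label{red}
For $x\in\mathcal D$, there is a unique $v(x)\in Y_x$ with $\|v(x)\|\le\e$ such that $E'(U_x+v(x))$ vanishes on $Y_x$. It satisfies $\|v(x)\|\le\e^{3/2-o(1)}$, and
\[
E(U_x+v(x))=C_\e+\tfrac12\sigma\e^2\alpha^2\big(J(x)+R(x)\big),
\]
where $C_\e$ is a constant and $R,R',R''$ are uniformly negligible. Moreover, $U_x+v(x)$ solves \eqref{AC} if and only if $x$ is a critical point of $J+R$, and then the two have the same index and nullity.
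\end{proposition}

\begin{proof}
On $\mathcal D$ we have $\|f'\|_\infty\le\e^{-1/2-o(1)}$ and $e^{-\sqrt2(f_{j+1}-f_j)}\le\e^{9/5-o(1)}$.

\emph{Step 1: coercivity.} The operator $-\partial_z^2+F''(W)$ is non-negative, with kernel $\R W'$ and a spectral gap. A partition of unity in $z$ gives
\[
E''(U_x)[v,v]\ge C^{-1}\|v\|^2-C\|b\|_{L^2}^2 .
\]
Also $\e\|b'\|_{L^2}\le C\|v\|$. If $v\in Y_x$, then $\|b\|_{L^2}\le CN^{-1}\|b'\|_{L^2}\le C\|v\|/\alpha$. So $E''(U_x)$ is uniformly coercive on $Y_x$.

\emph{Step 2: the error.} For $U=U_x$ and $v\in Y_x$,
\[
E'(U)v=\iint\big(\e^2a^{-1}U_sv_s+a(F'(U)-U_{zz})v-a_zU_zv\big)\,ds\,dz .
\]
Since $|F'(U)-U_{zz}|\le C\sum_{i<l}e^{-\sqrt2(|z-f_i|+|z-f_l|)}$ and $|a_z|\le C\e^2|z|$, the last two terms are at most $\e^{9/5-o(1)}\|v\|$. So is the error made in replacing $a$ by $1$ in the first term. Finally,
\[
\iint U_sv_s=-\sum_j\int f_j'\Big(b_j'+f_j'\int v\,\partial_z^2W_j\,dz\Big)ds .
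\]
Here $\int f_j'b_j'=0$, because $f\in X$ and $\Pi_Nb=0$. As $\|f'\|_{L^4}^2\le\e^{-1/2-o(1)}$, we obtain $|E'(U)v|\le\e^{3/2-o(1)}\|v\|$.

The Sobolev inequality for the metric $g/\e^2$ gives $\e^{-1}\int|v|^p\le C\e^{1-p/2}\|v\|^p$. Hence $E''(U+v)-E''(U)=O(\e^{1/2})$ for $\|v\|\le\e$. The contraction principle provides $v(x)$, and $E(U+v(x))-E(U)=O(\e^{3-o(1)})$.

\emph{Step 3: the energy.} Split the $z$-axis at the midpoints between the $f_j$, and expand around one profile on each piece. Let $\rho:=2e^{-(f_{j+1}-f_j)/\sqrt2}$. On each side of the $j$-th midpoint, the missing tail, the boundary term and the quadratic term contribute respectively $-\rho^2/\sqrt2$, $-\sqrt2\rho^2$ and $\rho^2/\sqrt2$. The remainder is $\e^{27/10-o(1)}$. Expanding $a$, using $\int zW'^2=0$ and $8\sqrt2=12\sigma$, we find
\[
E(U_x)=C_\e+\sigma\int_0^L\Big(\frac{\e^2}2(|f'|^2-K|f|^2)-12\sum_je^{-\sqrt2(f_{j+1}-f_j)}\Big)ds+O(\e^{27/10-o(1)}).
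\]
By the choice of $\alpha$, this gives $|R|\le\e^{7/10-o(1)}$.

\emph{Step 4: derivatives of $R$.} Let $\mathcal Z_x\varphi:=\chi\sum\varphi_j\partial_zW_j$ for $\varphi\in X$, and let $\mathcal Z_x^*v:=\Pi_Nb$. For the norm $\|\varphi\|_{L^2}+\e\|\varphi'\|_{L^2}$, both maps are uniformly bounded and $\mathcal Z_x^*\mathcal Z_x=\sigma+o(1)$. Hence $\Pi_x:=1-\mathcal Z_x(\mathcal Z_x^*\mathcal Z_x)^{-1}\mathcal Z_x^*$ is a uniformly bounded projection onto $Y_x$.

These objects extend holomorphically to the complex ball of radius $\alpha^{-2}$ about any $x_0\in\mathcal D$. On this ball, $\Pi_x-\Pi_{x_0}$ and $E''(U_x)-E''(U_{x_0})$ are $o(1)$, and the estimates of Steps 2 and 3 are unchanged. Applying the contraction principle to $w\mapsto E(U_x+\Pi_xw)$ on the complexification of $Y_{x_0}$, we extend $R$ holomorphically with the same bound. Cauchy's estimates show that $R'$ and $R''$ are negligible.

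\emph{Step 5: critical points.} The differential of $(x,w)\mapsto U_x+\Pi_xw$ at $(x_0,v(x_0))$ is
\[
(\varphi,\dot w)\mapsto-\tfrac\alpha{\sqrt2}\mathcal Z_{x_0}\varphi+\dot w+D\Pi[\varphi]\,v(x_0).
\]
The last term is at most $C\alpha^2N\|v(x_0)\|\,\|\varphi\|_{L^2}=o(\|\varphi\|_{L^2})$. This map is therefore a local diffeomorphism onto an open subset of $H^1(M)$. Since the Hessian is positive in $w$, the last assertion follows.
\end{proof}

For any solution $u$ we have $|u|\le1$ and $\e|\nabla u|\le C$. So, if $U_x+v(x)$ is a solution, the bound on $\|v(x)\|$ implies that $v(x)\to0$ uniformly. These solutions therefore converge to $\Gamma$.

\begin{lemma}\label{ode}
Let $x\in X$ be bounded in $H^1$, and assume that the differential of $J^*|_X$ at $x$ is negligible. Then $V(x)$ is bounded, and there are periodic approximate solutions $\bar x$ with $\|\bar x-x\|_{H^1}$ negligible. If $\mathcal L$ is the linearization at $\bar x$ and $\kappa>0$ is fixed, then $\Ind(\mathcal L+\kappa)\le\Ind(J+R)''(x)$.
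\end{lemma}

\begin{proof}
Since $|\nabla V^*|\le C\alpha^2$, the distribution $\phi:=x''+Kx+\nabla V^*(x)$ is negligible in $H^{-1}$. Then $\bar x:=x-(\partial_s^2-1)^{-1}\phi$ solves \eqref{JT} with $V^*$ in place of $V$, and with $\|h\|_\infty$ negligible.

Taking the scalar product with $c$ and integrating, we bound $\sum_j\int\alpha G'(\alpha(1-d_j))$. Hence $\|\bar x''\|_{L^1}$, $\|\bar x'\|_\infty$ and $\int V^*(\bar x)$ are bounded. The energy $\frac12|\bar x'|^2+V^*(\bar x)$ has bounded mean and bounded derivative, so it is bounded. In particular $V^*=V$ near $x$ and $\bar x$.

Now $\mathcal L=-\partial_s^2+O(\alpha^2)$. On the span of its eigenfunctions with eigenvalues below $-\kappa$, the $H^2$ norm is at most $C\alpha^2$ times the $L^2$ norm, so $\Pi_N-1$ is negligible in $H^1$. Since $(J+R)''(x)-J''(\bar x)$ is negligible, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
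Let $\bar x$ be the solution given by Proposition~\ref{exist}. Then $\Pi_N\bar x\in\mathcal D$, and both $\bar x-\Pi_N\bar x$ and $(J+R)'(\Pi_N\bar x)$ are negligible.

Let $E_\pm$ be the positive and negative spectral subspaces of $\mathcal L$. By the spectral gap, $\pm J''(\bar x)\ge(C\alpha^2)^{-1}\|\cdot\|_{H^1}^2$ on $E_\pm$. As in Lemma~\ref{ode}, $\Pi_NE_-$ is negligibly close to $E_-$, so that $X=\Pi_NE_-\oplus(E_+\cap X)$. Thus $(J+R)''(\Pi_N\bar x)$ has index $\dim E_-$ and an inverse of norm $O(\alpha^2)$. Since $J'''=O(\alpha^3)$ nearby, the contraction principle gives a non-degenerate critical point with the same index. We conclude by Proposition~\ref{red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Consider first the components with $k_i=1$, for which we take $y=0$, and the hyperbolic components with $k_i\ge2$, for which we use Proposition~\ref{hyp}. The previous proof solves the equations of these components in terms of the remaining variables. They contribute exactly $I_{k_i}(\gamma_i)$ to the index and nothing to the nullity. After substitution, the reduced functional is again of the form $J+R$ up to a constant, with $R,R',R''$ negligible. We may therefore assume that all components are elliptic, with $k_i\ge2$.

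Let $\chi_0$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a constant $A$ to be fixed, define on $X$
\[
\tilde J(x):=J^*(x)+\chi_0\Big(A^{-1}\Big(\|x\|_{H^1}^2+\int V^*(x)\Big)\Big)R(x).
\]
For small $\e$, the cutoff is supported in $\mathcal D$, and the last term is negligible in $C^1$. The gradient of $\tilde J$ is an invertible linear map plus a bounded map. So the Palais-Smale condition holds, and the critical points satisfy $\|x\|_{H^1}\le C\alpha^2$.

Let $q:=I(\Gamma)$. By Proposition~\ref{link}, the cycle $\Pi_N\Sigma$, which is homotopic to $\Sigma$ in $H^1\setminus S$, is non-trivial in $\{\tilde J\le-C_1-2\}$. It bounds a cone on which $\tilde J\le C_2$, for some fixed $C_2$. The relative homology of these two sublevel sets is therefore non-zero in degree $q$. Approximating $\tilde J$ by Morse functions, we obtain a critical point $x$ with $\tilde J(x)\ge-C_1-3$ and $\Ind\le q\le\Ind+\Nul$.

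With $t_j:=\alpha(1-d_j)$, we have
\[
\tilde J(x)=\tilde J(x)-\tfrac12\tilde J'(x)x=-\sum_j\int\Big(G(t_j)+\frac{\alpha-t_j}2G'(t_j)\Big)ds+o(1).
\]
The integrand is at least $\frac\alpha4G'(t_j)$. This is clear for $t_j\le\alpha/2$, and otherwise it follows from $G(t)\ge(t-1-\log\alpha)G'(t)$. Hence $\nabla V^*(x)$ is bounded in $L^1$, and $x$ is bounded in $H^1$. By Lemma~\ref{ode}, $V(x)$ is bounded.

These bounds do not depend on $A$. If $A$ is large, then $\tilde J=J+R$ near $x$, and Proposition~\ref{red} completes the proof.
\end{proof}

\section{The index of arbitrary solutions of the Allen-Cahn equation}

We now show that the reduction of Section 6 captures every solution of bounded index. No sign is assumed for $K$.

\begin{proposition}\label{all}
Let $u$ be a sequence of solutions of bounded index which converges to a non-degenerate configuration. For small $\e$, up to a change of sign, $u=U_x+v(x)$ with $x\in\mathcal D$, and $\|x\|_{H^1}+\sup V(x)$ is bounded.
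\end{proposition}

\begin{proof}
We use the metric $g/\e^2=a^2d\xi^2+dz^2$, where $\xi:=s/\e$. In Steps 1 to 4, primes on $f_j$, $m_j$ and $P_j$ denote $\partial_\xi$. At a fixed distance from the geodesics in $(M,g)$, the functions $1-u^2$ and $\nabla u$ are exponentially small in $1/\e$.

\medskip
\emph{Step 1: the layers are graphs.} We start with a variant of Modica's inequality \cite{Mo}. Let $F_1(u):=\Lambda\e^2(1-u^2)$, with $2\Lambda>\sup_M|K|$. We claim that
\begin{equation}\label{mod}
\tfrac12|\nabla u|^2\le F(u)+F_1(u).
\end{equation}
At a positive maximum of the difference, $\nabla u$ is an eigenvector of $D^2u$ with eigenvalue $F'+F_1'$. By Bochner's formula, the Laplacian of the difference is then at least $F_1'(F'+F_1')+\e^2(K+2\Lambda)|\nabla u|^2>0$, which is absurd.

Multiplying the equation by $au_z$ gives
\begin{equation}\label{mom}
\partial_\xi\Big(\frac{u_\xi u_z}a\Big)-\partial_zT+a_z\Big(F+\frac{u_z^2}2-\frac{u_\xi^2}{2a^2}\Big)=0,\qquad T:=a\Big(F-\frac{u_z^2}2+\frac{u_\xi^2}{2a^2}\Big).
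\end{equation}
We integrate over $\{z\ge z_0\}$. Since $|a_z|\le C\e|t|$ and the energy concentrates at $t=0$, we get $\int T(\xi,z_0)\,d\xi\to0$, uniformly in $z_0$. Together with \eqref{mod}, this gives
\[
\sup_{z_0}\int\Big(u_\xi^2+\big|F-\tfrac12|\nabla u|^2\big|\Big)(\xi,z_0)\,d\xi\to0 .
\]
Every limit of translates of $u$ is therefore $\pm1$ or a translate of $\pm W(z)$.

It follows that the nodal set consists of graphs over $\gamma$, whose slopes tend to $0$ and whose mutual distances tend to infinity. By the maximum principle, $1-u^2$ and $\nabla u$ decay away from it at any exponential rate less than $\sqrt2$. The convergence of the energy shows that there are $k$ graphs. By the implicit function theorem, we can write $u=U_x+v$ with $b\equiv0$, where $v$, $f'$ and $f''$ tend to $0$ uniformly. We put $D_j:=f_{j+1}-f_j$ and
\[
\delta:=\e\alpha+\max_j\sup\big(\e|f_j|+|f_j'|+e^{-D_j/\sqrt2}\big),
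\]
the maximum being taken over all components. Then $\delta\to0$.

\medskip
\emph{Step 2: we have}
\begin{equation}\label{sup}
\|v\|_{C^1}+\|f''\|_\infty\le C\delta^2 .
\end{equation}
Indeed, $v$ solves
\[
\Delta v-F''(U_x)v=\chi a^{-2}\sum_jf_j''\,\partial_zW_j+O(\delta^2+v^2).
\]
Let $\kappa:=\|v\|_\infty+\|f''\|_\infty$, and suppose that $\kappa/\delta^2\to\infty$. By elliptic estimates, $v/\kappa$ is bounded in $C^{1,1/2}$. Differentiating $b_j=0$ twice gives $\int\chi v_{\xi\xi}\partial_zW_j\,dz=o(\kappa)$. We multiply the equation by $a^2\chi\partial_zW_j$ and integrate by parts in $z$, which yields $f_j''=o(\kappa)$.

Suitable translates of $v/\kappa$ then converge to a bounded non-zero function on $\R^2$. It solves either $\Delta v=2v$, or $\Delta v=F''(W)v$ with $\int vW'dz\equiv0$. Both are impossible, since the bounded solutions of the second equation are the multiples of $W'$, see \cite{PR}. This proves \eqref{sup}.

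\medskip
\emph{Step 3: use of the index.} Let $\beta_\pm:=\sqrt2(1\pm\frac1{20})$. Let $\mathcal I$ be an interval of length $\rho$ in the variable $\xi$, and assume that $u$ is stable in the part of the tube above $3\mathcal I$. We claim that
\begin{equation}\label{sep}
\int_{\mathcal I}e^{-\beta_+D_j}\,d\xi\le C/\rho .
\end{equation}
We may assume that $\rho$ is large. By stability, $\Delta\psi=F''(u)\psi$ has a positive solution on this domain. The vector field $\mathsf X:=\nabla u/\psi$ satisfies $\operatorname{div}(\psi^2\nabla\mathsf X)=\e^2K\psi^2\mathsf X$. We test this equation with $\mathsf X$ times the square of a cutoff function. Since $\partial_z$ is parallel along the normal geodesics and $\rho\le L/\e$, we obtain
\[
\int_{\mathcal I}\int\psi^2\,|\partial_z(u_z/\psi)|^2\,dz\,d\xi\le C(\rho^{-2}+\e^2)\rho\le C/\rho .
\]

Above $\mathcal I$, Harnack's inequality bounds $|\nabla\log\psi|$. Fix $\beta\in(\sqrt2,\beta_+)$. Positive entire solutions of $\Delta\psi=2\psi$ satisfy $|\nabla\psi|\le\sqrt2\psi$, so by compactness $|\nabla\log\psi|\le\beta$ far from the layers. If $\psi_j$ is the value of $\psi$ at $z=f_j$, then $\psi^2\ge C^{-1}\psi_j\psi_{j+1}e^{-\beta D_j}$ between $f_j$ and $f_{j+1}$. Across this segment, $u_z/\psi$ varies by at least $C^{-1}(\psi_j^{-1}+\psi_{j+1}^{-1})$. By the Cauchy-Schwarz inequality, the inner integral above is at least $C^{-1}D_j^{-1}e^{-\beta D_j}$. This proves \eqref{sep}.

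Now subdivide the circle dyadically. By the index bound, the stability assumption fails for a bounded number of intervals in each generation. The circle is therefore a union of intervals satisfying \eqref{sep}, with a bounded number of each dyadic length $\rho\ge1$. Since $\beta_-\ge\frac9{10}\beta_+$, H\"older's inequality gives
\begin{equation}\label{L1}
\int\min(\delta^3,e^{-\beta_-D_j})\,d\xi\le C\sum_\rho\min(\delta^3\rho,\rho^{-4/5})\le C\delta^{4/3}.
\end{equation}

\medskip
\emph{Step 4: the balance of momentum.} Let $m_j:=(f_j+f_{j+1})/2$ for $0<j<k$, and let $m_k=-m_0:=t_0/\e$. By \eqref{sup},
\[
P_j:=-\frac1\sigma\int_{m_{j-1}}^{m_j}\frac{u_\xi u_z}a\,dz=f_j'+O(\delta^2).
\]
At $z=m_j$, $0<j<k$, we have $1-|u|=4e^{-D_j/\sqrt2}+O(\delta^2)$ and $\nabla u=O(\delta^2)$. Combining this with the exponential decay, we find
\[
T+m_j'\,u_\xi u_z/a=16\,e^{-\sqrt2D_j}+O\big(\min(\delta^3,e^{-\beta_-D_j})\big).
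\]
The integral over $(m_{j-1},m_j)$ of the last term of \eqref{mom} is $-\sigma\e^2Kf_j+o(\e\delta)$. Using \eqref{L1}, we get
\begin{equation}\label{bal}
P_j'=12\sqrt2\,\big(e^{-\sqrt2D_{j-1}}-e^{-\sqrt2D_j}\big)-\e^2Kf_j+\mathcal E_j,\qquad\int|\mathcal E_j|\,d\xi=o(\delta),
\end{equation}
with the convention $D_0=D_k=\infty$.

\medskip
\emph{Step 5: we have $\delta\le C\e\alpha$.} Suppose that $\delta/(\e\alpha)\to\infty$, and consider a component on which the maximum defining $\delta$ is attained. We return to the variable $s$ and set
\[
y_j:=\e f_j/\delta,\qquad p_j:=P_j/\delta,\qquad A_j^2:=12\,\delta^{-2}e^{-\sqrt2D_j},\qquad\nu:=\sqrt2\,\delta/\e .
\]
The functions $y_j,p_j,A_j$ are bounded, and they do not all tend to $0$ uniformly. By \eqref{bal},
\[
y_j'=p_j+O(\delta),\qquad p_j'=\nu(A_{j-1}^2-A_j^2)-Ky_j+o_{L^1}(1).
\]
By periodicity, $\int\nu A_j^2\,ds\le C$.

Let $\phi$ solve $\mathfrak J\phi=0$ on $\R$. Let $\mathsf M_\phi$ be the symmetric tridiagonal matrix with diagonal entries $r_j:=\phi p_j-\phi'y_j$ and off-diagonal entries $\phi A_j$. With $w_j:=\phi^2A_j^2$, we have on bounded intervals
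\begin{align*}
r_j'&=\nu\phi(A_{j-1}^2-A_j^2)+o_{L^1}(1),\\
w_j'&=-\nu\phi A_j^2(r_{j+1}-r_j)+O\big(A_j^2(1+D_j+\nu\delta)\big).
\end{align*}
The last error tends to $0$ in $L^1$, because $D_j\le C(\alpha+|\log A_j|)$ and $\alpha/\nu\to0$. The main terms are $\nu/\phi$ times the Toda vector field in Flaschka's variables, which preserves the polynomials $\tr\mathsf M_\phi^n$ in $(r,w)$. The spectrum of $\mathsf M_\phi(s)$ is therefore constant up to $o(1)$ on bounded intervals.

Choose times $s_0$ at which all the $A_j$ tend to $0$. Along a subsequence, $s_0$ converges and $(y_j,p_j)(s_0)\to\zeta_j\in\R^2$. We compare the spectra at $s_0$ and $s_0+L$, for all $\phi$. This shows that the family $(\zeta_j)$ and its image under the linearized Poincar\'e map have the same projections on every line, with multiplicities. So this map permutes the $\zeta_j$.

Since $\gamma,\dots,\gamma^k$ are non-degenerate, all the $\zeta_j$ vanish. Then the spectrum of $\mathsf M_\phi$, and hence $\mathsf M_\phi$ itself, tends to $0$ uniformly. Using two independent solutions $\phi$, we conclude that $y,p,A\to0$ uniformly, which is a contradiction.

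\medskip
\emph{Step 6: conclusion.} By Step 5 and \eqref{sup}, the functions $x$, $\partial_sx$, $V(x)$ and $\alpha^{-1}\partial_s^2x$ are bounded. With the exponential decay, this gives $\|u-U_{\Pi_Nx}\|\le\e^{2-o(1)}$.

Minimize $\iint(u-U_{\hat x})^2\,ds\,dz$ over the $\hat x\in X$ with $\|\hat x-\Pi_Nx\|_{H^1}\le\alpha^{-2}$. On this ball, the $L^2$ distance between $U_{\hat x}$ and $U_{\Pi_Nx}$ controls $\|\hat x-\Pi_Nx\|_{L^2}$. The minimizer is therefore at distance at most $\e^{2-o(1)}$ from $\Pi_Nx$ in $L^2$, and at most $\e^{1-o(1)}$ in $H^1$. In particular, it is an interior point. So $u-U_{\hat x}\in Y_{\hat x}$, and its norm is at most $\e^{2-o(1)}$. By the uniqueness in Proposition~\ref{red}, it equals $v(\hat x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that $\Ind(u_\e)<I(\Gamma)$ along a sequence. By Propositions~\ref{all} and~\ref{red}, $u_\e$ comes from a critical point of $J+R$ with the same index. Lemma~\ref{ode} provides periodic approximate solutions along the $\gamma_i$, for which the indices of $\mathcal L+\kappa_0$ add up to less than $I(\Gamma)$. Each of these indices is at least $I_{k_i}(\gamma_i)$ for small $\kappa_0$: this is clear if $k_i=1$, and it is Proposition~\ref{lower} otherwise. We have reached a contradiction.
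\end{proof}

\section{An unstable geodesic which is not a multiple limit}

\begin{proof}[Proof of Theorem~\ref{D}]
Choose a smooth function $\varrho>0$ on $[0,1]$ which solves $\varrho''-\varrho=\varrho^{-3}$ near both ends, has the same Cauchy data at $0$ and $1$, and satisfies $\int_0^1\varrho^{-2}=\pi$. Let $K:=\varrho^{-4}-\varrho''/\varrho$ on $[0,1]$ and $K:=-1$ on $[1,L]$. This function is the curvature along a simple closed geodesic $\gamma$ of a metric on $S^2$ which equals $(1-Kt^2/2)^2ds^2+dt^2$ near $\gamma$.

The function $\varrho\exp(\mathrm i\int\varrho^{-2})$ solves the Jacobi equation on $[0,1]$, so the transfer matrix over this interval is $-\mathrm{Id}$. Hence every Jacobi field changes sign, and the Poincar\'e map has trace $-2\cosh(L-1)$. So $\gamma$ is unstable and all its iterates are non-degenerate.

Suppose that solutions of bounded index converge to $k\gamma$, with $k\ge2$. Proposition~\ref{all} and Lemma~\ref{ode} provide periodic approximate solutions $x$. Set
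\[
\rho:=|x|^2,\qquad m:=x\cdot x',\qquad e:=|x'|^2+2V,\qquad\mu:=\alpha V .
\]
Since $V$ is bounded and $\mu=c\cdot(x''+Kx-h)$ is bounded in $L^1$, we obtain from \eqref{JT}
\[
\rho'=2m,\qquad m'=e-K\rho+\mu+o_{L^1}(1),\qquad e'=-2Km+o(1).
\]
Moreover $\rho\ge|c|^2-o(1)$, because $c\cdot x\ge|c|^2-o(1)$.

In what follows, $C$ depends neither on $k$ nor on $L>2$. Let $A^2:=\sup_{[0,2]}(e+\rho)$. Gronwall's lemma gives $e+\rho\ge A^2/C$ on $[1,2]$, and the formula for $\mu$ gives $\int_0^1\mu\le C|c|A$. The homogeneous system for $(\rho,m,e)$ is the symmetric square of the Jacobi equation, so its transfer matrix over $[0,1]$ is the identity. Hence $|m(1)-m(0)|\le C|c|A$.

On $[1,L]$ we have $m'\ge e+\rho+o_{L^1}(1)$. By periodicity,
\[
A^2/C+(L-2)|c|^2\le C|c|A+o(1).
\]
Since $c\ne0$, this is impossible once $L$ has been fixed large enough, independently of $k$.
\end{proof}

\end{document}
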